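# The exact rate of convergence of orbital expansions for atoms and molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_K$ be the lowest energy of a Coulomb molecule that can be reached with $K$ freely optimized orbitals, and let $E$ be the exact ground state energy. We prove that $K^{1+2\ell/3}(E_K-E)$ converges to an explicit, finite and strictly positive constant. Here $\ell$ is the order to which the ground state vanishes when two electrons meet. For $\ell=0$ the constant is $(9\pi^2)^{-1}(\int\sqrt\varrho\,)^2$, where $\varrho$ is the on-top pair density, and natural orbitals give a strictly larger constant. We also prove the partial-wave convergence law for atoms with any number of electrons. Finally, we obtain eigenvalue asymptotics with nonzero coefficients for the one-particle density matrix and the kinetic energy density operator of every bound state.

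## 1. Introduction

### 1.1. Setting

Let $N\ge2$ and
$$H=-\Delta+U,\qquad U=-\sum_{j=1}^N\sum_i\frac{Z_i}{|x_j-R_i|}+\sum_{j<k}\frac1{|x_j-x_k|},$$
with finitely many nuclei $R_i\in\mathbb R^3$. Let $\pi$ be a unitary representation of the symmetric group on a finite-dimensional space $\mathfrak s$. We consider $H$ on
$$\mathcal H=\{\Psi\in L^2(\mathbb R^{3N};\mathfrak s):\ \pi(\tau)\Psi(x_{\tau(1)},\dots,x_{\tau(N)})=\Psi(x_1,\dots,x_N)\text{ for all }\tau\}.$$
Electrons correspond to $\mathfrak s=(\mathbb C^2)^{\otimes N}$ with the sign-twisted permutation action. Other choices give fixed total spin, spinless fermions, bosons, or no symmetry at all (the regular representation).

A *bound state* is an eigenfunction $\Psi\in\mathcal H$ with $e^{\varkappa|x_1|}\Psi\in L^2$ for some $\varkappa>0$. We regard a function $F(x_1,\hat x)$ as the kernel of a Hilbert–Schmidt operator from $L^2(\mathbb R^{3N-3};\mathfrak s)$ to $L^2(\mathbb R^3)$. The one-particle density matrix and the kinetic energy density operator are then
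$$\Gamma=N\Psi\Psi^*,\qquad T=N\sum_{\alpha=1}^3(D_{1,\alpha}\Psi)(D_{1,\alpha}\Psi)^*,\qquad D=-i\nabla .$$
The eigenfunctions of $\Gamma$, ordered by decreasing eigenvalue, are the *natural orbitals*.

In statements about energies we assume that $E=\inf\operatorname{spec}H$ is an isolated eigenvalue with finite-dimensional eigenspace $\mathcal G$. For electrons this holds in all neutral molecules and positive ions [Z]. Ground states are then bound states [CT].

For a finite-dimensional $W\subset H^1(\mathbb R^3)$, let $E(W)$ be the minimum of the Rayleigh quotient of $H$ on $\mathcal H\cap(W^{\otimes N}\otimes\mathfrak s)$. This is the full configuration interaction energy in the basis $W$. The multiconfiguration energy is
$$E_K=\inf\{E(W):\dim W\le K\}.$$

### 1.2. Previous results

Sobolev [S1, S2] proved that $k^{8/3}\lambda_k(\Gamma)\to A^{8/3}$ and $k^2\lambda_k(T)\to B^2$ with $A,B\ge0$. For totally antisymmetric states these constants vanish. In that case Sobolev [S3] obtained bounds, and Fournais and Sobolev [FS] asymptotics, with exponents $10/3$ and $8/3$. The coefficients in [FS] may again vanish. The stated motivation of these works is to estimate the error of finite-dimensional approximations. The following was known about that error.

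* Friesecke [F] and Lewin [Le] established the existence theory for the multiconfiguration method, whose energies converge to $E$.
* Berry, Tikku, Simon and Babbush [BTSB] proved the upper bound $O(K^{-1})$ for plane waves in a periodic cell, and report a similar independent result of Fang and Zhang. For isolated molecules they obtain $O(K^{-1}\log^3K)$ for a grid discretization, under localization assumptions.
* Cioslowski and Strasburger [CS] formally derived a $1/K$ law governed by the on-top density.
* For truncation at angular momentum $L$, the laws $L^{-3}$, $L^{-5}$, $L^{-7}$ were found in perturbation theory by Schwartz [Sc] and by Kutzelnigg and Morgan [KM]. Hill [H] and Goddard [Go] obtained the variational $L^{-3}$ law for helium, under regularity assumptions on the wave function.
* Since Löwdin [Lö], natural orbitals have been widely regarded as giving the fastest convergence. Giesbertz [Gi] showed that for $N>2$ they generally do not minimize the $L^2$ error at finite $K$.

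To my knowledge, neither the asymptotics of $E_K-E$ nor a power-law lower bound valid for all bases had been proved.

### 1.3. New results

Lemma 5 below shows that every bound state vanishes to a finite *order* $\ell\ge0$ at two-electron collisions. More precisely,
$$Y_{jk}(x,r)=\lim_{t\downarrow0}t^{-\ell}\,\Psi\big|_{x_j=x+tr,\ x_k=x}$$
is a homogeneous harmonic polynomial of degree $\ell$ in $r$, and it is not identically zero. It also depends on the other $N-2$ positions, which we call spectators. By Proposition 7 it takes values in $\mathcal K=L^2(\mathbb R^{3N-6};\mathfrak s)$ for almost every $x$. Define
$$c_{jk}(x,p)=-2\pi(-2i)^\ell\,\ell!\,\frac{Y_{jk}(x,p)}{|p|^{4+2\ell}},\qquad n(x,p)=N(N-1)\|c_{12}(x,p)\|_{\mathcal K}^2. \tag{1}$$
Throughout, phase space $\mathbb R^6$ carries the measure $dx\,dp/(2\pi)^3$. Put
$$A=|\{n>1\}|=\frac1{24\pi^3}\int_{\mathbb R^3}\!\int_{S^2}n^{\frac3{8+2\ell}}\,d\omega\,dx,\qquad B=|\{|p|^2n>1\}|=\frac1{24\pi^3}\int_{\mathbb R^3}\!\int_{S^2}n^{\frac3{6+2\ell}}\,d\omega\,dx.$$
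If $\ell=0$, then $n=4\pi^2\varrho(x)|p|^{-8}$, where
$$\varrho(x)=N(N-1)\int|\Psi(x,x,y)|^2dy$$
is the *on-top pair density*.

A degenerate level may contain states of different orders, so we need a little more notation. Let $\mathcal G_{\ge m}$ be the subspace of $\mathcal G$ consisting of $0$ and the states of order at least $m$. Let $\mathcal G_m=\mathcal G_{\ge m}\ominus\mathcal G_{\ge m+1}$. In statements about energies, **$\ell$ is the largest order of a ground state**.

For $\Psi=\sum_{m\le\ell}\Psi_m$ with $\Psi_m\in\mathcal G_m$, put
$$\tilde n_\Psi=N(N-1)\Big\|\sum_mc_{12}[\Psi_m]\Big\|_{\mathcal K}^2 .$$
If all ground states have the same order, this is just $n$. For $b\ge0$ let
$$J_\kappa(b)=\inf_{|\Omega|\le\kappa}\int_{\Omega^c}b .$$

**Theorem 1 (optimal orbitals).**
$$\lim_{K\to\infty}K^{1+2\ell/3}(E_K-E)=\min_{\Psi\in\mathcal G,\ \|\Psi_\ell\|=1}J_1(|p|^2\tilde n_\Psi)\ \in(0,\infty).$$
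*If all ground states have the same order, the limit is the minimum of $\frac3{3+2\ell}B^{2+2\ell/3}$ over normalized ground states. In particular, for $\ell=0$,*
$$\lim_{K\to\infty}K(E_K-E)=\min B^2=\frac1{9\pi^2}\min\Big(\int_{\mathbb R^3}\sqrt\varrho\Big)^2 .$$

So the square of the constant $B$ of [S2] is exactly the coefficient of the best possible basis-set error.

**Theorem 2 (natural orbitals are not optimal).** *Suppose that $\ell=0$ and that all normalized ground states have the same $\varrho$, as happens when the ground state is unique up to spin multiplicity. Let $W_K$ be spanned by the first $K$ natural orbitals of a ground state. Then*
$$\lim_{K\to\infty}K(E(W_K)-E)=\frac1{9\pi^2}\int\varrho^{3/8}\int\varrho^{5/8}\ >\ \lim_{K\to\infty}K(E_K-E).$$

**Theorem 3 (partial waves).** *Consider an atom with nucleus at $0$. Let $E^{(L)}$ be the infimum of the energy over states in which every electron has angular momentum at most $L$. Then*
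$$\lim_{L\to\infty}L^{3+2\ell}(E^{(L)}-E)=\min_{\Psi\in\mathcal G,\ \|\Psi_\ell\|=1}\int_{|x\times p|>1}|p|^2\tilde n_\Psi\ \in(0,\infty).$$
*For $\ell=0$ the limit is $\frac\pi8\min\int|x|^3\varrho(x)\,dx$.*

For helium, after conversion to Hartree units, this is Hill's constant.

**Theorem 4 (eigenvalues).** *For every bound state, of order $\ell$, we have $0<A,B<\infty$ and*
$$\lim_{k\to\infty}k^{\frac{8+2\ell}3}\lambda_k(\Gamma)=A^{\frac{8+2\ell}3},\qquad\lim_{k\to\infty}k^{\frac{6+2\ell}3}\lambda_k(T)=B^{\frac{6+2\ell}3}.$$

The cases $\ell=0$ and $\ell=1$ reproduce the constants of [S1, S2] and [FS].

The theorems do not determine $\ell$ for a given molecule. One has $\ell=0$ for two-electron ground states, whose spatial part is positive, and $\ell\ge1$ for fully spin-polarized states.

The proofs follow a simple picture. A fast electron at $(x,p)$ is paired with a second electron at $(x,-p)$, with amplitude $c_{jk}(x,p)$. A basis of $K$ orbitals covers phase-space volume $K$, and the energy error is the kinetic energy left uncovered. For $\ell=0$ the amplitude gives the familiar $|p|^{-8}$ momentum tail [K].

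We fix a radial $\theta\in C_c^\infty(\{|r|<1\})$ with $0\le\theta\le1$ and $\theta=1$ for $|r|\le\frac12$. A subscript $j$ on a one-particle operator means that it acts in $x_j$. By Hardy's inequality, each term of $U$ is bounded from $H^1$ to $L^2$.

## 2. The leading singularity of a bound state

Let $\Sigma_{jk}$ be the set of configurations with $x_j=x_k$ and no other collision between electrons or with nuclei. We use the following result [FHHS2, Theorem 1.4 and the subsequent remark on molecules]: near $\Sigma_{jk}$, every eigenfunction has the form $\xi+|x_j-x_k|\eta$ with $\xi,\eta$ real analytic. Orders of vanishing in this representation also appear in [JN].

**Lemma 5.** *For each bound state there is an integer $\ell\ge0$ with the following properties. Near $\Sigma_{jk}$ the function $\Psi$ is $C^\ell$, and its derivatives of order less than $\ell$ vanish on $\Sigma_{jk}$. Its Taylor polynomial $Y_{jk}$ of degree $\ell$ in $r=x_j-x_k$ is harmonic and not identically zero.*

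*Proof.* Use $r$ in place of $x_j$. Expand $\Psi=\sum_m(\xi_m+|r|\eta_{m-1})$, where $\xi_m,\eta_m$ are homogeneous polynomials of degree $m$ in $r$. Not all terms vanish, since $\Psi$ is analytic on the connected complement of the collision set.

Let $\ell$ be the first degree that occurs somewhere on $\Sigma_{jk}$. By symmetry it does not depend on $j,k$. By parity, $\xi_m=\eta_{m-1}=0$ for $m<\ell$.

The terms of degree $\ell-2$ in the Schrödinger equation give $\Delta_r(\xi_\ell+|r|\eta_{\ell-1})=0$ for $r\ne0$. The singularity at $0$ is removable, so this function is a harmonic polynomial. By parity $\eta_{\ell-1}=0$. Thus $\eta=O(|r|^\ell)$, and the claims follow. ∎

Note that $c_{kj}(x,p)=c_{jk}(x,-p)$. By permutation symmetry, $\|c_{jk}(x,p)\|$ is the same for all ordered pairs $(j,k)$. Hence $n$, and likewise $\tilde n_\Psi$, **is even in $p$**.

Lemma 5 gives no control near multiple collisions. We obtain that control by a bootstrap based on the next lemma. Let $\mathcal X^m$ be the space of functions with $L^2$ derivatives up to order $m$ in a given group of variables, which includes $r\in\mathbb R^3$.

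**Lemma 6.** *If $w\in\mathcal X^{m+1}$ and its derivatives of order at most $m-1$ in these variables vanish at $r=0$, then $\|w/|r|\|_{\mathcal X^m}\le C\|w\|_{\mathcal X^{m+1}}$.*

*Proof.* The values at $r=0$ are defined because $H^2(\mathbb R^3)\subset C^0$, also for functions with values in a Hilbert space. If $a\ge2$ and $f(0)=0$, then $f(r)=\int_0^1r\cdot\nabla f(tr)\,dt$, and Minkowski's inequality gives
$$\||r|^{-a}f\|\le(a-\tfrac32)^{-1}\||r|^{1-a}\nabla f\|.$$
Iterate this and finish with Hardy's inequality. We get $\||r|^{-a}\partial^\gamma w\|\le C\|w\|_{\mathcal X^{m+1}}$ for integers $a\ge0$ with $a+|\gamma|\le m+1$. By Leibniz's rule, $(1-\theta(r/\varepsilon))w/|r|$ obeys the asserted bound uniformly in $\varepsilon$. Let $\varepsilon\to0$. ∎

Let $z\in\mathbb R^3$ be a point other than a nucleus, and let $d=d(z)=\min(1,\min_i|z-R_i|)$. Rescale by
$$u(x)=d^{3N/2}\Psi(z+dx_1,\dots,z+dx_N),\qquad\|u\|_{\rm loc}=\|u\|_{L^2(|x_1|<1)}.$$
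Let $Y^u_{1k}$ be the leading Taylor polynomial of $u$.

**Proposition 7.** *Let $\Psi$ have order $\ell$, and let $\varphi\in C_c^\infty(\{|x|<\frac12\})$. Then*
$$(1-\Delta)(\varphi(x_1)u)=-d\sum_{k=2}^N\frac{\theta(x_1-x_k)}{|x_1-x_k|}\,\varphi(x_k)Y^u_{1k}(x_k,x_1-x_k)+f. \tag{2}$$
*The norm of $f$ in $H^{\ell+1}(\mathbb R^3_{x_1};L^2_{\hat x})$ and the $L^2_{\hat x}$ norms of the coefficients of $\varphi Y^u_{1k}$ are at most $C\|u\|_{\rm loc}$. The constant is independent of $z$, and depends on $\varphi$ only through bounds on finitely many derivatives. Consequently, for $M>0$ and $j=0,1,2$,*
$$\|\mathbf 1_{|D_1|>M}\,\varphi(x_1)u\|_{H^j}\le CM^{j-\ell-5/2}\|u\|_{\rm loc},\qquad \|\varphi(x_1)u\|_{H^2}\le C\|u\|_{\rm loc}. \tag{3}$$

*Proof.* The function $u$ solves a Coulomb Schrödinger equation with coupling constants multiplied by $d\le1$ and eigenvalue multiplied by $d^2$. Its nuclei $R_i'$ lie outside the open unit ball.

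*Step 1: clusters.* We localize as in [FHHS1]. For $1\in I\subset\{1,\dots,N\}$ let $\mathcal U_I(t)$ be the set where
$$|x_1|<1-t,\qquad|x_j-R_i'|>t,\qquad|x_j-x_k|>t\qquad(j\in I,\ k\notin I,\ \text{all }i).$$
For $t_0=1/(4N)$ the sets $\mathcal U_I(t_0)$ cover $\{|x_1|\le\frac12\}$. Indeed, let $I$ consist of the electrons joined to the first by a chain of steps of length at most $t_0$.

Call $\chi$ *admissible* if it is smooth, has bounded derivatives, and is supported in some $\mathcal U_I(t)$. Mollifying indicator functions gives cutoffs equal to $1$ on $\mathcal U_I(t)$ and supported in $\mathcal U_I(t/2)$. Their derivatives are bounded independently of the positions of the nuclei. In particular $\varphi(x_1)=\sum_I\chi_I$ with admissible $\chi_I$, and all constants below are uniform in $z$.

*Step 2: bootstrap.* Fix $I$. Let $\mathcal X^m$ and $\partial_I$ refer to the variables $x_j$, $j\in I$. We claim that for every admissible $\chi$ and $0\le m\le\ell+1$,
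$$\|\partial_I^\beta(\chi u)\|_{H^1}\le C\|u\|_{\rm loc}\qquad(|\beta|\le m). \tag{4}$$
For $m=0$, test the equation with $|\chi|^2u$ and use Hardy's inequality.

Assume (4) for some $m$, and put $w=\chi u$. Then
$$(1-\Delta)w=-d\sum_{j<k,\ j,k\in I}\frac w{|x_j-x_k|}+v,\qquad\|v\|_{\mathcal X^m}\le C\|u\|_{\rm loc}. \tag{5}$$
To see the bound, note that $v$ consists of three kinds of terms:

* terms containing $u$ or $\nabla u$ multiplied by derivatives of $\chi$, which are controlled by (4) for a larger cutoff;
* $w$ times functions that are smooth with bounded derivatives on $\mathcal U_I(t)$;
* $w$ times Coulomb potentials that do not involve the variables in $I$. These commute with $\partial_I$ and are bounded from $H^1$ to $L^2$.

By (4), $w\in\mathcal X^{m+1}$. Suppose $m\le\ell$. The derivatives $\partial_I^\beta w$ with $|\beta|\le m-1$ have $L^2$ traces on $\{x_j=x_k\}$. By Lemma 5 these traces vanish on $\Sigma_{jk}$, which has full measure in $\{x_j=x_k\}$. So they vanish. Lemma 6 now bounds the right side of (5) in $\mathcal X^m$. Hence $\partial_I^\beta w$ is bounded in $H^2$ for $|\beta|\le m$, which gives (4) for $m+1$.

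*Step 3: the singular term.* Use (5) with $m=\ell+1$ and $\chi=\chi_I$. The term $v$ belongs to $H^{\ell+1}_{x_1}$. By (4) and Hardy's inequality, so do the terms with $j,k\ne1$.

For a pair $(1,k)$ use coordinates $(r,\hat x)$ with $r=x_1-x_k$. Then $w\in H^{\ell+2}(\mathbb R^3_r;L^2_{\hat x})$. Its Taylor polynomial of degree $\ell$ at $r=0$ is $\chi_I|_{r=0}Y^u_{1k}$, and the coefficients are bounded in $L^2$ by Sobolev embedding. Lemma 6, applied in the variable $r$ alone, gives
$$\frac{w-\theta(r)\,\chi_I|_{r=0}\,Y^u_{1k}}{|r|}\in H^{\ell+1}(\mathbb R^3_r;L^2_{\hat x}),$$
with the required bound. Since $\chi_I|_{r=0}=0$ when $k\notin I$, summing over $I$ proves (2).

If $Y$ is a homogeneous harmonic polynomial of degree $\ell$, then as $|\xi|\to\infty$,
$$\int e^{-i\xi\cdot r}\,\frac{\theta(r)Y(r)}{|r|}\,dr=Y(i\nabla_\xi)\frac{4\pi}{|\xi|^2}+O(|\xi|^{-\infty})=4\pi(-2i)^\ell\ell!\,\frac{Y(\xi)}{|\xi|^{2+2\ell}}+O(|\xi|^{-\infty}). \tag{6}$$
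Here we used the identity $Y(\nabla)\phi(|\xi|^2)=2^\ell\phi^{(\ell)}(|\xi|^2)Y(\xi)$. So the right side of (2) is in $L^2$, and its part with $|D_1|>M$ has norm at most $CM^{-\ell-1/2}\|u\|_{\rm loc}$. This gives (3). ∎

We also need a simpler global bound, valid for every eigenfunction (compare [BTSB]):
$$\|\mathbf 1_{|D_1|>M}D_1\Psi\|\le CM^{-3/2}\qquad(M\ge1). \tag{7}$$
To prove it, recall that $\Psi\in H^2$. The terms of $U\Psi$ whose potential does not involve $x_1$ lie in $H^1_{x_1}$. Each other term is a multiple of $\Psi/|r|$, with $r=x_1-x_k$ or $r=x_1-R_i$. By Lemma 6, $\Psi/|r|$ equals $\theta(r)|r|^{-1}\Psi|_{r=0}$ modulo $H^1_{x_1}$. Thus $\|\mathbf 1_{|D_1|>M}(1-\Delta)\Psi\|\le CM^{-1/2}$ by (6), and (7) follows.

## 3. Phase-space calculus

From now on, operators and functions may depend on a parameter $h\to0$.

### 3.1. One-particle operators

Let $e_\zeta$, $\zeta\in\mathbb R^6$, be the normalized Gaussian coherent states with semiclassical parameter $h$. Let
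$$\operatorname{Op}(b)=h^{-3}\int b(\zeta)\,|e_\zeta\rangle\langle e_\zeta| .$$
Then $\operatorname{Op}(1)=1$, $\|\operatorname{Op}(b)\|\le\|b\|_\infty$, $h^3\|\operatorname{Op}(b)\|_{\rm tr}\le\|b\|_1$ and $h^3\operatorname{tr}\operatorname{Op}(b)=\int b$. For $b\in L^1$ write
$$X\sim b\quad\text{if}\quad h^3\|X-\operatorname{Op}(b)\|_{\rm tr}\to0 .$$

We say that a uniformly bounded family $X$ *acts as* $a\in L^\infty$ if $X'\sim b$ implies $XX'\sim ab$. By density it suffices to check this for $b\in C_c^\infty$. This notion respects sums and products.

We use the composition theorem and the trace-norm estimate for the semiclassical Weyl quantization $\operatorname{Op}^w$ [DS, Chapters 7 and 9]. They give, for $\beta,\chi,g\in C_c^\infty$,
$$\operatorname{Op}^w(a)\operatorname{Op}^w(\beta)\sim a\beta,\qquad\chi(x)g(hD)\chi(x)\sim\chi^2g,$$
when $a$ is a polynomial or is bounded together with all its derivatives. In particular, bounded smooth functions of $x$ or of $hD$ with bounded derivatives act as their symbols. By approximation in $L^1$, a uniformly bounded $X$ with $X\sim a\in L^1\cap L^\infty$ acts as $a$.

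**Lemma 8.**

(a) *Let $X=X^*$ act as a real function $a$. Let $\phi$ be bounded, and continuous except at a point $t$ with $|\{a=t\}|=0$. Then $\phi(X)$ acts as $\phi(a)$.*

(b) *Let $X\ge0$ and $b\ge0$. Suppose that for every $\delta>0$ there are $X_\delta\ge0$ and $b_\delta\ge0$ with*
$$X_\delta\sim b_\delta,\qquad\operatorname{rank}(X-X_\delta)\le\delta h^{-3},\qquad|\{b\ne b_\delta\}|\le\delta.$$
*Then $\mathbf 1_{X>t}\sim\mathbf 1_{b>t}$ for every $t>0$ with $|\{b=t\}|=0$. In particular $h^3\operatorname{rank}\mathbf 1_{X>t}\to|\{b>t\}|<\infty$.*

*Proof.* (a) For continuous $\phi$, approximate by polynomials. In general write $\phi=\phi_0+(\phi-\phi_0)\psi$. Here $\phi_0,\psi$ are continuous, $\|\phi_0\|_\infty\le\|\phi\|_\infty$, $0\le\psi\le1$, and $\psi$ is supported near $t$. The contribution of the second term is controlled by
$$\limsup h^3\|\psi(X)\operatorname{Op}(b)\|_{\rm tr}\le\int\psi(a)|b|,$$
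which can be made arbitrarily small.

(b) Let $f(y)=y/(1+y)$. We have $\operatorname{Op}(f(b_\delta))(1+X_\delta)-X_\delta\sim0$. Multiplying by $(1+X_\delta)^{-1}$ gives $f(X_\delta)\sim f(b_\delta)$. The difference $f(X)-f(X_\delta)$ has norm at most $1$, and rank at most $\delta h^{-3}$ by the resolvent identity. Letting $\delta\to0$ gives $f(X)\sim f(b)$. Finally, $\mathbf 1_{X>t}=\phi(f(X))f(X)$ with $\phi(y)=y^{-1}\mathbf 1_{y>f(t)}$, and (a) applies. ∎

### 3.2. Pair kernels

For functions on $\mathbb R^{3N}$ put $\|F\|_h=h^{3/2}\|F\|$, and write $F\approx F'$ if $\|F-F'\|_h\to0$. For $b\in L^2(\mathbb R^6;\mathcal K)$ define
$$[b]_{jk}=(2\pi h)^{-3}\int e^{ip\cdot(x_j-x_k)/h}\,b\Big(\frac{x_j+x_k}2,p\Big)dp,$$
where the values of $b$ are functions of the spectators. By Plancherel's theorem, $\|[b]_{jk}\|_h=\|b\|_2$. Also $[b]_{kj}=[b(x,-p)]_{jk}$.

Call a family $F$ *tight* if, for each $j$,
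$$\lim_{\Lambda\to\infty}\limsup_{h\to0}\big\|\mathbf 1_{h|D_j|>\Lambda}\,h|D_j|F\big\|_h=0 .$$

**Lemma 9.**

(a) *If $X$ acts as $a$, then $X_j[b]_{jk}\approx[ab]_{jk}$ and $X_k[b]_{jk}\approx[a(x,-p)b]_{jk}$. If moreover $X\to X_*$ strongly and $i\ne j,k$, then $X_i[b]_{jk}\approx[(X_*)_ib]_{jk}$.*

(b) *If $F\approx\sum_{k\ge2}[b_k]_{1k}$, then $FF^*\sim b:=\sum_k\|b_k\|_{\mathcal K}^2$. Moreover, whenever $\operatorname{rank}F'\le\kappa h^{-3}$,*
$$\liminf\|F-F'\|_h^2\ge J_\kappa(b).$$

(c) *If $F\approx\sum_{j<k}[b_{jk}]_{jk}$ and $F$ is tight, then $pb_{1k}\in L^2$ and $hD_1F\approx\sum_{k\ge2}[pb_{1k}]_{1k}$.*

*Proof.* If $b=\beta f$ with $\beta\in C_c^\infty$ and $f\in\mathcal K$ a pure tensor, then $[b]_{jk}$ is $f$ times the kernel of $\operatorname{Op}^w(\beta)$. Such symbols span a dense subspace.

(a) The operator $X\operatorname{Op}^w(\beta)-\operatorname{Op}(a\beta)$ is uniformly bounded and has trace norm $o(h^{-3})$. So its Hilbert–Schmidt norm is $o(h^{-3/2})$. The same is true of $\operatorname{Op}(a\beta)-\operatorname{Op}^w(a\beta)$, because the Weyl symbol of $\operatorname{Op}(a\beta)$ is a Gaussian mollification of $a\beta$. This proves the first claim. The second follows by exchanging $j$ and $k$. The third follows by dominated convergence.

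(b) Since $h^3\|FF'^*\|_{\rm tr}\le\|F\|_h\|F'\|_h$, it suffices to consider $[\beta f]_{1k}[\beta'f']_{1j}^*$. For $j=k$ this equals $\langle f',f\rangle\operatorname{Op}^w(\beta)\operatorname{Op}^w(\beta')^*$. For $j\ne k$ the integrations over $x_j$ and $x_k$ factor. The result is then a uniformly bounded operator of rank at most one, which is negligible. Thus $FF^*\sim b$.

Let $\Pi$ project onto the range of $F'$, and put $\vartheta(\zeta)=\langle e_\zeta,\Pi e_\zeta\rangle$. Then $0\le\vartheta\le1$ and $\int\vartheta\le\kappa$. As in Berezin's inequality, the bathtub principle gives
$$\|F-F'\|_h^2\ge h^3\operatorname{tr}\big((1-\Pi)FF^*\big)=\int(1-\vartheta)b+o(1)\ge J_\kappa(b)+o(1).$$

(c) Let $g(p)=p\,\theta(p/\Lambda)$. The operator $g(hD)$ acts as $g$ and tends to $0$ strongly. By (a), $g(hD_1)F\approx\sum_k[gb_{1k}]_{1k}$. By (b) and tightness, $\|gb_{1k}\|_2$ is bounded uniformly in $\Lambda$. Let $\Lambda\to\infty$ and use tightness again. ∎

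We will also use that $J_\kappa(b)=\int_\kappa^\infty b^*$, where $b^*$ is the decreasing rearrangement. In particular, $J_\kappa(b)$ is continuous under decreasing limits in $\kappa$ and increasing limits in $b$.

## 4. A few orbitals take care of the nuclei and infinity

Consider a finite sum
$$\Psi^h=\sum_{m\le\ell}h^{-4-m}\Psi_m,$$
where each $\Psi_m$ is zero or a bound state of order $m$. For $\Psi\in\mathcal G$, the notation $\Psi^h$ refers to the decomposition in Section 1.3. Put $c_{jk}=\sum_mc_{jk}[\Psi_m]$ and $\tilde n=N(N-1)\|c_{12}\|^2$. For scalar $a$ with $ac_{12}\in L^2$, write
$$\mathcal C(a)=\sum_{k\ge2}[ac_{1k}]_{1k}.$$
By Lemma 9(b), $F\approx\mathcal C(a)$ implies $NFF^*\sim|a|^2\tilde n$.

**Proposition 10.** *For every $\delta>0$ there are operators $0\le S\le1$ with range in $C_c^\infty(\mathbb R^3)$, and a function $0\le s\le1$ even in $p$, such that*
$$\operatorname{rank}S\le\delta h^{-3},\qquad|\{s\ne0\}|\le\delta,\qquad S\sim s,\qquad S\to1\text{ strongly}.$$
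*Moreover, $(1-S_1)\Psi^h$ is tight and $(1-S_1)\Psi^h\approx\mathcal C(1-s)$. The same $S$ serves for all $\Psi\in\mathcal G$.*

*Proof.* The operator $S$ will depend on the states only through $\ell$ and a common decay rate $\varkappa$. By linearity it suffices to treat $\Psi^h=h^{-4-m}\Psi$, with $\Psi$ of order $m\le\ell$.

*Step 1: local asymptotics.* Let $\chi\in C_c^\infty(\{|x-z|<d(z)/2\})$ and $g(p)=1-\theta(p/\lambda)$ with $\lambda>0$. We claim that
$$g(hD_1)\chi(x_1)\Psi^h\approx\mathcal C(g\chi). \tag{8}$$
Undo the scaling in (2) and apply $(d^{-2}-\Delta)^{-1}$. The term $f$ contributes $O(h^{m+3})$ to $g(hD_1)\chi\Psi$ in $L^2$. This is negligible, as we only need errors $o(h^{m+5/2})$.

The Fourier transform in $x_1$ of the $k$th singular term is $e^{-i\xi\cdot x_k}$ times a finite sum of fixed $L^2_{\hat x}$ functions, with coefficients given by (6). Commuting the resolvent through $e^{-i\xi\cdot x_k}$ turns it into
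$$\Big(d^{-2}+|\xi|^2+|D_k-\xi|^2+\sum_{i\ne1,k}|D_i|^2\Big)^{-1}.$$
After multiplication by $2|\xi|^2$, this operator has norm at most $2$ and tends strongly to $1$ as $|\xi|\to\infty$. By (1) and (6), the $k$th term of $\chi\Psi$ therefore has Fourier transform
$$e^{-i\xi\cdot x_k}\chi(x_k)c_{1k}(x_k,\xi)+o(|\xi|^{-4-m})\quad\text{in }L^2_{\hat x}.$$
Multiply by $h^{-4-m}g(h\xi)$ and invert the transform. We obtain $[g\chi c_{1k}]_{1k}$, except that the symbol is evaluated at $x_k$ instead of the midpoint. Both quantizations are isometric, and they agree asymptotically on the dense class used in Lemma 9. This proves (8).

*Step 2: construction.* Take a smooth Whitney partition $\sum_\nu\chi_\nu^2=1$ of the complement of the nuclei. Thus $\chi_\nu$ is supported in $\{|x-z_\nu|<d_\nu/2\}$, where $d_\nu=d(z_\nu)$, and $|\partial^\alpha\chi_\nu|\le C_\alpha d_\nu^{-|\alpha|}$. There are boundedly many centres in each dyadic shell close to a nucleus, and in each unit cube away from the nuclei.

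Put $\omega_\nu=d_\nu^{1/2}e^{-\varkappa|z_\nu|}$. Every positive power of $\omega_\nu$ is summable. Exponential decay and the embedding $H^2\subset L^\infty_{x_1}(L^2_{\hat x})$ give
$$\|\Psi\|_{L^2(|x_1-z_\nu|<d_\nu)}\le Cd_\nu\omega_\nu. \tag{9}$$

For small $\varepsilon>0$ let $\mu_\nu=\varepsilon\omega_\nu^{1/(2\ell+5)}$ and $M_\nu=\mu_\nu/h$. Put $S^\nu=0$ if $M_\nu<1$. Otherwise let $S^\nu$ have kernel
$$\chi_\nu(x)\chi_\nu(y)\,(2\pi d_\nu)^{-3}\sum_{k\in\mathbb Z^3}\theta(k/M_\nu)\,e^{ik\cdot(x-y)/d_\nu}.$$
Then $0\le S^\nu\le\chi_\nu^2$ and $\operatorname{rank}S^\nu\le27M_\nu^3$. By Poisson summation, for $M_\nu\ge1$,
$$S^\nu=\chi_\nu\big(\theta(d_\nu D/M_\nu)+\text{remainder}\big)\chi_\nu . \tag{10}$$
In rescaled variables the kernel of the remainder is $O(M_\nu^{-\infty})$ with all derivatives on the supports of the cutoffs, uniformly in $\nu$.

Set $S=\sum_\nu S^\nu$, which is a finite sum for each $h$. Set $s=\sum_\nu s_\nu$, where $s_\nu=\chi_\nu^2(x)\theta(d_\nu p/\mu_\nu)$. Both $h^3\operatorname{rank}S^\nu$ and $|\{s_\nu\ne0\}|$ are at most $C\mu_\nu^3$, and $\sum\mu_\nu^3\le C\varepsilon^3$. Each $S^\nu$ satisfies $S^\nu\sim s_\nu$ and tends strongly to $\chi_\nu^2$. The first four properties follow if $\varepsilon$ is small.

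*Step 3: summation.* Let $F_\nu=(\chi_\nu^2-S^\nu)_1\Psi^h$. By (3), (9) and (10),
$$\|\nabla^j(\chi_\nu^2-S^\nu)_1\Psi\|\le C\omega_\nu M_\nu^{j-m-5/2}\qquad(j=0,1).$$
This also holds when $M_\nu<1$, by the second bound in (3). Therefore
$$\|F_\nu\|_h+\|h\nabla F_\nu\|_h\le C\omega_\nu\mu_\nu^{-\ell-5/2}=C_\varepsilon\,\omega_\nu^{1/2}.$$
This bound is summable and independent of $h$, so it suffices to treat each $F_\nu$ separately. By (8) and (10), $F_\nu\approx\mathcal C(\chi_\nu^2-s_\nu)$. By Lemma 9(b), the $L^2$ norms of the corresponding symbols obey the same summable bound. Finally, (3) with $j=2$ gives $\|h^2\Delta F_\nu\|_h\le C_\nu$, so $F_\nu$ is tight. ∎

**Proof of Theorem 4.** Let $F=h^{-4-\ell}(1-S_1)\Psi$. By Proposition 10 and Lemma 9,
$$NFF^*\sim(1-s)^2n,\qquad N\sum_\alpha(hD_{1,\alpha}F)(hD_{1,\alpha}F)^*\sim(1-s)^2|p|^2n.$$
These operators differ from $h^{-8-2\ell}\Gamma$ and $h^{-6-2\ell}T$ by operators of rank at most $6\delta h^{-3}$. The positive level sets of $n$ and $|p|^2n$ are null, by homogeneity. Lemma 8(b) gives
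$$h^3\#\{k:\lambda_k(\Gamma)>h^{8+2\ell}\}\to A<\infty,\qquad h^3\#\{k:\lambda_k(T)>h^{6+2\ell}\}\to B<\infty .$$
These are equivalent to the stated limits. Both constants are positive because $Y_{12}\not\equiv0$. ∎

## 5. Optimal orbitals

Let $q$ be the quadratic form of $H-E$ on $\mathcal H\cap H^1$. It is nonnegative, and it does not change when a ground state is added to its argument.

### 5.1. Trial states

**Lemma 11.** *Let $\Psi\in\mathcal G$ with $\|\Psi_\ell\|=1$. Let $V$ preserve $H^1(\mathbb R^3)$ and act as a function $0\le a\le1$ that is even in $p$. Put $e=\Psi^h-V^{\otimes N}\Psi^h$. Assume:*

1. *$V$ converges strongly to an operator that fixes $c_{jk}$ when applied to any spectator;*
2. *$(1-V_1)\Psi^h\approx\mathcal C(1-a)$;*
3. *either $(1-V_1)\Psi^h$ or $e$ is tight.*

*Then the Rayleigh quotient of $V^{\otimes N}\Psi^h\in\mathcal H$ equals*
$$E+h^{3+2\ell}\Big(\int(1-a^2)^2|p|^2\tilde n_\Psi+o(1)\Big).$$

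*Proof.* Write
$$e=\sum_jV_1\cdots V_{j-1}(1-V_j)\Psi^h.$$
The prefactors are bounded and do not act in $x_N$. So if $(1-V_1)\Psi^h$ is tight, then $e$ satisfies the tightness condition in $x_N$, and by symmetry in every variable.

By symmetry, $(1-V_j)\Psi^h\approx\sum_{k\ne j}[(1-a)c_{jk}]_{jk}$. Apply Lemma 9(a). Since $a$ is even, the prefactor multiplies the $k$th symbol by $a$ if $k<j$, and leaves it unchanged if $k>j$. Each unordered pair occurs once in each way. Hence
$$e\approx\sum_{j<k}[(1-a^2)c_{jk}]_{jk}.$$
So $\|e\|=O(h^{-3/2})$. By Lemma 9(b) and (c),
$$h^5\|\nabla e\|^2=N\|hD_1e\|_h^2\to\int(1-a^2)^2|p|^2\tilde n_\Psi .$$
Hardy's inequality gives $q(V^{\otimes N}\Psi^h)=q(e)=\|\nabla e\|^2+O(h^{-4})$. Divide by $\|V^{\otimes N}\Psi^h\|^2=h^{-8-2\ell}(1+o(1))$. ∎

### 5.2. The upper bound in Theorem 1

Fix $\Psi\in\mathcal G$ with $\|\Psi_\ell\|=1$, and put $b=|p|^2\tilde n_\Psi$. By Proposition 10 and Lemma 9(c), $(1-s)^2b\in L^1$. Thus $J_1(b)<\infty$.

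Since $b$ is even in $p$, the infimum defining $J_1(b)$ is attained at an even set $\Omega$ with $|\Omega|\le1$. One takes a superlevel set of $b$ together with an even part of a level set. Let $Q$ be the spectral projection of $\operatorname{Op}(\mathbf 1_\Omega)$ for $(\frac12,\infty)$. By Lemma 8(b), $Q\sim\mathbf 1_\Omega$.

Define $V$ and $a$ by
$$1-V=\big(1-\theta(hD/\Lambda)Q\big)(1-S),\qquad1-a=\big(1-\theta(p/\Lambda)\mathbf 1_\Omega\big)(1-s).$$
Then $V$ acts as $a$ and tends strongly to $1$. Its range lies in $H^1$ and has dimension at most $(1+2\delta)h^{-3}$ for small $h$.

Proposition 10 and Lemma 9(a) give $(1-V_1)\Psi^h\approx\mathcal C(1-a)$. This family is tight, because $\theta(hD_1/\Lambda)Q_1$ commutes with $D_j$ for $j\ne1$ and has range in $\{h|D_1|\le\Lambda\}$. Lemma 11 with $h^3=(1+2\delta)/K$ yields
$$\limsup K^{1+2\ell/3}(E_K-E)\le(1+2\delta)^{1+2\ell/3}\int(1-a^2)^2b .$$
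The integrand is at most $4(1-s)^2b\in L^1$. As $\Lambda\to\infty$ it tends to zero on $\Omega$, and it is at most $b$ on $\Omega^c$. Let $\Lambda\to\infty$ and then $\delta\to0$. The upper limit is at most $J_1(b)$.

### 5.3. The lower bound in Theorem 1

First consider any normalized $\Phi\in\mathcal H\cap H^1$ with $q(\Phi)=O(h^{3+2\ell})$. Let $\Phi_0$ be its orthogonal projection on $\mathcal G$, and put $e=\Phi_0-\Phi$. The spectral gap and Hardy's inequality give
$$\|e\|_{H^1}^2\le Cq(e)=Cq(\Phi). \tag{11}$$
Split $e=e_<+e_>$, where $e_>=\mathbf 1_{|D|>h^{-1/2}}e$ and $D$ is the momentum in $\mathbb R^{3N}$. Both parts lie in $\mathcal H$, and
$$q(e)=q(e_<)+\|\nabla e_>\|^2+\operatorname{Re}\langle e_>,(U-E)(e+e_<)\rangle\ge\|\nabla e_>\|^2-Ch^{1/2}\|e\|_{H^1}^2 .$$
By (11), $\|\nabla e_>\|^2\le(1+o(1))q(\Phi)$.

Let $g\in C_c^\infty(\mathbb R^3\setminus\{0\})$ be radial with $0\le g\le|p|$. By symmetry, for small $h$,
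$$N\|g(hD_1)e\|^2=\sum_j\|g(hD_j)e\|^2\le h^2\|\nabla e_>\|^2.$$

Write $h^{-4-\ell}\Phi_0=t\Psi^h$, where $t>0$ and the unit vector $\Psi\in\mathcal G$ depend on $h$. Put $\Phi'=t^{-1}h^{-4-\ell}\Phi$. We have shown that
$$N\|g(hD_1)(\Psi^h-\Phi')\|_h^2\le(1+o(1))\,t^{-2}h^{-3-2\ell}q(\Phi). \tag{12}$$
Along a subsequence, $\Psi$ converges to a unit vector $\Xi$. Since $\mathcal G$ is finite-dimensional, linearity gives $(1-S_1)\Psi^h\approx\mathcal C(1-s)$, where $\mathcal C$ is formed with $\Xi$.

Now take $h=K^{-1/3}$, along a sequence that realizes the lower limit in Theorem 1. Choose $\Phi$ built from $K$ orbitals with $q(\Phi)=E_K-E+o(h^{3+2\ell})$. By the upper bound, the preceding discussion applies.

As an operator, $\Phi'$ has rank at most $h^{-3}$. So $g(hD_1)(\Psi^h-\Phi')$ differs from
$$g(hD_1)(1-S_1)\Psi^h\approx\mathcal C(g(1-s))$$
by an operator of rank at most $(1+\delta)h^{-3}$. By Lemma 9(b), the lower limit of the left side of (12) is at least
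$$J_{1+\delta}\big(g^2(1-s)^2\tilde n_\Xi\big)\ge J_{1+2\delta}(g^2\tilde n_\Xi).$$
Letting $\delta\downarrow0$ and $g\uparrow|p|$, we obtain
$$\liminf t^{-2}h^{-3-2\ell}q(\Phi)\ge J_1(|p|^2\tilde n_\Xi). \tag{13}$$

The right side is positive. Indeed, along each ray $p=\lambda\omega$, the function $\sum_mc_{12}[\Xi_m]$ is a polynomial in $1/\lambda$. It is a nonzero polynomial for a set of $(x,\omega)$ of positive measure. Hence $\{\tilde n_\Xi>0\}$ has infinite measure.

It follows that $t$ is bounded, and we may assume $t\to t_*$. Then $\Phi_0=t\sum_mh^{\ell-m}\Psi_m\to t_*\Xi_\ell$. Since $\|\Phi_0\|\to1$, we have $\|t_*\Xi_\ell\|=1$. Now (13) gives
$$\liminf K^{1+2\ell/3}(E_K-E)\ge J_1(|p|^2\tilde n_{t_*\Xi})>0 .$$
Together with the upper bound, this shows that the limit exists and that the minimum in Theorem 1 is attained at $t_*\Xi$.

If all ground states have order $\ell$, homogeneity gives $(|p|^2n)^*(y)=(B/y)^{2+2\ell/3}$. Its integral over $(1,\infty)$ is $\frac3{3+2\ell}B^{2+2\ell/3}$. For $\ell=0$ we have $B=\frac1{3\pi}\int\sqrt\varrho$. This completes the proof of Theorem 1. ∎

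## 6. Natural orbitals: proof of Theorem 2

Here $\ell=0$, and $n=4\pi^2\varrho|p|^{-8}$ for every normalized ground state. Let $\Psi$ be the given ground state, $P$ the orthogonal projection on $W_K$, and $h=K^{-1/3}$. Note that $W_K\subset\operatorname{ran}\Psi\subset H^1$.

Choose $\lambda$ so that $\Omega=\{n>\lambda\}$ has measure $1$. The proof of Theorem 4 shows that $\mathbf 1_{h^{-8}\Gamma>\lambda}\sim\mathbf 1_\Omega$. This projection has rank $K+o(K)$, and its range either contains $W_K$ or is contained in it. Hence
$$P\sim\mathbf 1_\Omega .$$
We show that $K(E(W_K)-E)\to\int_{\Omega^c}|p|^2n$.

*Upper bound.* We check the three conditions of Lemma 11 for $V=P$ and $a=\mathbf 1_\Omega$.

For condition 1, $P$ tends strongly to the projection on $\overline{\operatorname{ran}\Gamma}$. This projection fixes $\Psi$ in each variable. It therefore fixes the trace $\Psi|_{x_j=x_k}$ in each spectator variable.

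For condition 2, let $F=h^{-4}(1-P_1)\Psi$. Its operator norm is $h^{-4}(\lambda_{K+1}(\Gamma)/N)^{1/2}$, which is bounded by Theorem 4. Put
$$F'=h^{-4}(1-P_1)(1-S_1)\Psi\approx\mathcal C\big(\mathbf 1_{\Omega^c}(1-s)\big).$$
The projection $\Pi$ on the range of $F-F'$ has rank at most $\delta h^{-3}$. Hence $\|\Pi F\|_h^2\le C\delta$. The symbol of $F'F'^*$ is at most $\lambda$, so $\|\Pi F'\|_h^2\le\lambda\delta+o(1)$. Thus $\limsup\|F-F'\|_h^2\le C\delta$. Also $\int_{\Omega^c}s^2n\le\lambda\delta$. Letting $\delta\to0$ gives $F\approx\mathcal C(\mathbf 1_{\Omega^c})$.

For condition 3, the one-particle density matrix of $P^{\otimes N}\Psi$ is at most $P\Gamma P\le\Gamma$. So (7) holds for both $\Psi$ and $P^{\otimes N}\Psi$. With $M=\Lambda/h$, it shows that $h^{-4}(\Psi-P^{\otimes N}\Psi)$ is tight.

Lemma 11 now gives $\limsup K(E(W_K)-E)\le\int_{\Omega^c}|p|^2n$.

*Lower bound.* Let $\Phi$ be a normalized minimizer for $E(W_K)$, and use the notation of (12). Here $t\to1$ and $P_1\Phi'=\Phi'$.

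Call a family *tame* if, for every $\delta>0$, it is for small $h$ the sum of a family bounded in operator norm and a family of rank at most $\delta h^{-3}$. Families bounded in $\|\cdot\|_h$ are tame, by Chebyshev's inequality for singular values. By Proposition 10, $\Psi^h$ is therefore tame.

We claim that $\Phi'$ is tame. Let $\Theta=\theta(hD/\varepsilon)$. By (11), $\|(1-\Theta)(\Psi^h-\Phi')\|_h\le C/\varepsilon$. So $(1-\Theta)\Phi'$ is tame. Let $\Pi'$ be the spectral projection of $P\Theta P$ for $(\frac12,1]$. Then
$$h^3\operatorname{rank}\Pi'\le2h^3\operatorname{tr}(\Theta P)\to2\int_\Omega\theta(p/\varepsilon),$$
which is small when $\varepsilon$ is small. On the range of $P-\Pi'$, the operator $P(1-\Theta)P$ has an inverse of norm at most $2$. Hence $(P-\Pi')\Phi'$ is a bounded operator times $(1-\Theta)\Phi'$, and is tame. The claim follows.

The family $(1-P)g(hD)P$ is bounded and satisfies $(1-P)g(hD)P\sim0$. So its Hilbert–Schmidt norm is $o(h^{-3/2})$. Since $\Phi'=P\Phi'$ is tame, $(1-P)g(hD)\Phi'\approx0$ up to an operator of rank at most $\delta h^{-3}$. Consequently, up to an operator of rank at most $2\delta h^{-3}$,
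$$(1-P_1)g(hD_1)(\Psi^h-\Phi')\approx\mathcal C\big(\mathbf 1_{\Omega^c}\,g(1-s)\big).$$
By (12) and Lemma 9(b),
$$\liminf K(E(W_K)-E)\ge J_{3\delta}(\mathbf 1_{\Omega^c}g^2n).$$
Letting $\delta\downarrow0$ and $g\uparrow|p|$ gives the lower bound.

*The constant.* For a set $\Omega=\{|p|^3<6\pi^2w(x)\}$ one computes
$$|\Omega|=\int w\,dx,\qquad\int_{\Omega^c}|p|^2n=\frac1{9\pi^2}\int\frac\varrho w\,dx .$$
In our case $w=\varrho^{3/8}/\int\varrho^{3/8}$, which gives the stated limit.

By the Cauchy–Schwarz inequality, $(\int\varrho^{1/2})^2\le\int\varrho^{3/8}\int\varrho^{5/8}$. Equality requires $\varrho$ to be constant almost everywhere on $\{\varrho>0\}$. But $\Psi|_{\Sigma_{12}}$ is a nonzero analytic function on a connected set, so $\varrho>0$ almost everywhere. Since $\varrho^{1/2}$ is integrable, $\varrho$ is not constant. The inequality is therefore strict. ∎

The last formula explains the difference. The optimal spatial density of orbitals is proportional to $\varrho^{1/2}$, whereas natural orbitals have density proportional to $\varrho^{3/8}$.

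## 7. Partial waves: proof of Theorem 3

Let $\mathbf L=x\times D$ and $h=(L(L+1))^{-1/2}$. Put $P=\mathbf 1_{h^2\mathbf L^2\le1}$ and $\Omega=\{|x\times p|\le1\}$. The projection $P$ commutes with $|D|$ and tends strongly to $1$.

Let $a=(1+|x\times p|^2)^{-1}$. For $\beta\in C_c^\infty$ we have $(1+h^2\mathbf L^2)\operatorname{Op}^w(a\beta)\sim\beta$. Thus $(1+h^2\mathbf L^2)^{-1}$ acts as $a$. By Lemma 8(a), $P$ acts as $\mathbf 1_\Omega$.

We claim that for every $\Psi\in\mathcal G$,
$$(1-P_1)\Psi^h\ \text{ is tight and }\ (1-P_1)\Psi^h\approx\mathcal C(\mathbf 1_{\Omega^c}). \tag{14}$$
Use the operator $S$ of Proposition 10, with parameter $\varepsilon$. On the support of $s_\nu$ we have $|x||p|\le C(1+|z_\nu|)\mu_\nu\le C\varepsilon$. So $s=0$ on $\Omega^c$ when $\varepsilon$ is small. It follows that $(1-P_1)(1-S_1)\Psi^h$ has both properties in (14). It therefore suffices to show that
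$$\|(h\nabla)^j(1-P_1)S_1\Psi^h\|_h\le C\varepsilon^{1/2}\qquad(j=0,1). \tag{15}$$

We may take $\Psi^h=h^{-4-m}\Psi$ with $\Psi$ of order $m$. Put $k=m+3$. The components of $\mathbf L$, acting in $x_1$, commute with $\mathbf L^2$ and with $\Delta$. Hence
$$\|\nabla^j(1-P_1)v\|^2\le h^{2k}\sum_{\alpha_1,\dots,\alpha_k}\|\nabla^j\,\mathbf L_{\alpha_1}\cdots\mathbf L_{\alpha_k}v\|^2 .$$
Take $v=S^\nu_1\Psi$ with $M_\nu\ge1$, and rescale around $z_\nu$. On the support of $v$, the vector fields $\mathbf L_\alpha$ then have affine coefficients of size $O(1+|z_\nu|)$. Summing (3) over dyadic frequencies up to $M_\nu$, and using (10), bounds the rescaled $H^j$ norms of $\partial_1^\beta v$, $|\beta|\le k$, by $CM_\nu^{j+1/2}\|u\|_{\rm loc}$. By (9) and $M_\nu\le\varepsilon/h$,
$$\|\nabla^j(1-P_1)S^\nu_1\Psi\|\le Ch^{m+3}(1+|z_\nu|)^k\,\omega_\nu\,(\varepsilon/h)^{j+1/2}.$$
Summing over $\nu$ proves (15), and hence (14).

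The upper bound in Theorem 3 now follows from Lemma 11 with $V=P$. The integral is finite by Lemma 9(c).

For the lower bound, apply (12) to approximate minimizers $\Phi$. Since $(1-P_1)\Phi'=0$ and $P$ commutes with the radial multiplier $g(hD)$, (14) gives
$$N\|g(hD_1)(\Psi^h-\Phi')\|_h^2\ge N\|g(hD_1)(1-P_1)\Psi^h\|_h^2\to\int_{\Omega^c}g^2\tilde n_\Xi .$$
So (13) holds with $\int_{\Omega^c}|p|^2\tilde n_\Xi$ on the right. This integral is positive, because almost every ray $p=\lambda\omega$ eventually leaves $\Omega$. The argument after (13) then applies unchanged and gives the stated limit.

For $\ell=0$, let $\gamma$ be the angle between $x$ and $\omega\in S^2$. Then
$$\int_{\Omega^c}|p|^2n=\frac1{6\pi}\int|x|^3\varrho\,dx\int_{S^2}\sin^3\gamma\,d\omega=\frac\pi8\int|x|^3\varrho\,dx .\qquad∎$$
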